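# Global Well-Posedness of Inviscid Resistive MHD with a Free Surface Boundary and without Surface Tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the three-dimensional plasma–vacuum problem for incompressible, inviscid, resistive MHD, with gravity and without surface tension, is globally well-posed near a flat equilibrium with a transversal magnetic field. Solutions keep the regularity of their data and decay algebraically. The theory of Wang and Xin needs surface tension even for local existence, because the Lorentz force calls for half a derivative more of the free surface than gravity provides. We show that the rough part of this force is a symmetric operator of order zero applied to the pressure gradient. A second multiplier, resembling one in a cancellation scheme of Luo and Yu for liquid crystals, turns it into a correction of the kinetic energy.

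## 1. Introduction

Consider a conducting fluid lying below a vacuum in the slab $\Omega=\mathbb T^2\times(-1,1)$. The fluid occupies $\Omega_-(t)=\{-1<y_3<\eta(t,y_1,y_2)\}$ and the vacuum occupies $\Omega_+(t)=\{\eta<y_3<1\}$. The equations are

$$
\begin{cases}
\partial_tu+u\cdot\nabla u+\nabla p=J\times B-ge_3,\quad \operatorname{div}u=0&\text{in }\Omega_-(t),\\
\partial_tB=\operatorname{curl}E,\quad \operatorname{div}B=0&\text{in }\Omega_-(t),\\
\operatorname{curl}B=0,\quad\operatorname{div}B=0&\text{in }\Omega_+(t).
\end{cases}\tag{1.1}
$$

Here $u$ is the velocity, $p$ the pressure, $B$ the magnetic field, $J=\operatorname{curl}B$ the current, and $E=u\times B-\kappa J$. The gravity $g$ and the resistivity $\kappa$ are positive constants. Fix a constant vector $B_*$ and write $\Sigma_\pm=\{y_3=\pm1\}$. The boundary conditions are

$$
\begin{cases}
\partial_t\eta=u\cdot(-\partial_1\eta,-\partial_2\eta,1),\quad p=0,\quad B\text{ is continuous}&\text{on }\{y_3=\eta\},\\
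u_3=0,\quad B_3=B_{*3},\quad E\times e_3=0&\text{on }\Sigma_-,\\
B\times e_3=B_*\times e_3&\text{on }\Sigma_+.
\end{cases}\tag{1.2}
$$

The state $u=0$, $B=B_*$, $\eta=0$, $p=-gy_3$ is an equilibrium.

### 1.1 History and background

The free-boundary Euler equations are locally well-posed without surface tension under the Taylor sign condition; see [22, 5, 6]. For the local theory of ideal MHD we refer to [7, 19, 11]. Cai [4] recently obtained global solutions for two-dimensional ideal MHD with zero vacuum field. Padula and Solonnikov [15] treated fluids that are both viscous and resistive.

Less is known for inviscid resistive fluids. J. Zhang [23] proved local well-posedness without surface tension for a compressible fluid with $B=0$ on the free boundary. In that setting the Lorentz force vanishes on the boundary and can be estimated as a source term.

The closest work is that of Wang and Xin [21]; see also their two-dimensional result [20]. They studied (1.1)–(1.2) with surface tension in place of gravity. For $B_{*3}\ne0$ they proved global existence and decay for small data in $H^{2N}\times H^{2N+1}\times H^{2N+3/2}$, $N\ge8$. In [21, Section 2.2] they explain that their estimate of the magnetic field needs $\eta\in H^{2N+1/2}$, while only $\eta\in H^{2N}$ is available without surface tension. Their argument therefore requires surface tension even locally in time. To our knowledge, the problem without it has remained open. We solve it near equilibrium, both locally and globally in time.

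### 1.2 The flattened description

Fix $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and let $\Lambda=(1-\partial_1^2-\partial_2^2)^{1/2}$. A function $f$ on $\mathbb T^2$ is extended by $\tilde f=\chi(x_3\Lambda)f$. This extension maps $H^r(\mathbb T^2)$ to $H^{r+1/2}(\Omega)$ and vanishes near $\Sigma_\pm$.

Put $\varphi=x_3+\tilde\eta$. For small $\eta$, the map $x\mapsto(x_1,x_2,\varphi)$ sends $\Omega_\pm=\Omega\cap\{\pm x_3>0\}$ onto $\Omega_\pm(t)$. Set

$$
\Sigma=\{x_3=0\},\qquad N=(-\partial_1\tilde\eta,-\partial_2\tilde\eta,1),\qquad
\partial_i^\varphi=\partial_i-\frac{\partial_i\tilde\eta}{\partial_3\varphi}\partial_3\quad(i=t,1,2,3).
$$

With $b=B-B_*$ and $q=p+g\varphi$, the problem becomes

$$
\begin{cases}
\partial_t^\varphi u+u\cdot\nabla^\varphi u+\nabla^\varphi q=J\times B,\quad\operatorname{div}^\varphi u=0&\text{in }\Omega_-,\\
\partial_t\eta=u\cdot N,\quad q=g\eta&\text{on }\Sigma,\\
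u_3=0&\text{on }\Sigma_-,
\end{cases}\tag{1.3}
$$

$$
\begin{cases}
\partial_t^\varphi b=\operatorname{curl}^\varphi E,\quad\operatorname{div}^\varphi b=0&\text{in }\Omega_-,\\
\operatorname{curl}^\varphi b=0,\quad\operatorname{div}^\varphi b=0&\text{in }\Omega_+,\\
b\text{ is continuous}&\text{across }\Sigma,\\
b_3=0,\ E_h=0\ \text{ on }\Sigma_-,\qquad b_h=0&\text{on }\Sigma_+.
\end{cases}\tag{1.4}
$$

Here $J=\operatorname{curl}^\varphi b$, $E=u\times B-\kappa J$, and the subscript $h$ denotes the horizontal part.

### 1.3 Main theorem

We write $\|\cdot\|_r$ for the $H^r$ norm on $\Omega_-$, or on $\Omega_-\cup\Omega_+$ for fields defined on both sides. We write $|\cdot|_r$ for the norm of $H^r(\mathbb T^2)$.

**Theorem 1.1 (Main theorem).** Let $g,\kappa>0$ and $B_{*3}\neq0$, and let $s=2m\ge12$ be an even integer. There are $\delta_0,C>0$ with the following property. Suppose that $(u_0,b_0,\eta_0)$ is compatible in the sense of Definition 3.1 and that

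$$\delta:=\|u_0\|_s+\|b_0\|_s+|\eta_0|_s\le\delta_0 .$$

Then (1.3)–(1.4) has a global classical solution with these data, and

$$\|u(t)\|_r+\|b(t)\|_r+|\eta(t)|_r\le C\delta(1+t)^{-(s-r)/2},\qquad 0\le r\le s,\quad t\ge0.\tag{1.5}$$

It is the only classical solution with these data whose $H^s$ norm is locally bounded in time. The $H^4$ distance between two solutions given by the theorem is at most $Ce^{Ct}$ times its initial value.

**Remark.** The Appendix shows that any sufficiently small and smooth velocity and surface satisfying the fluid constraints can be completed to compatible data. Local well-posedness for small data holds for every $B_*$; see the end of Section 7. Large data are not treated.

### 1.4 Main difficulties and novelty of this article

**The loss of half a derivative.** Let $\bar\partial^\alpha$ be a horizontal derivative of order $s$. Gravity controls $h=\bar\partial^\alpha\eta$ only in $L^2$. No current enters the vacuum, so $J\cdot N=0$ on $\Sigma$, and hence

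$$\bar\partial^\alpha J\cdot N=J_1\partial_1h+J_2\partial_2h+\cdots.$$

An $L^2$ bound for $\bar\partial^\alpha J$ would thus need $h\in H^{1/2}$. The rough part of $\bar\partial^\alpha J$ is a gradient. The induction equation does not see gradients, so the usual cancellation between induction and Lorentz force does not remove it.

**A cancellation scheme.** Luo and Yu [12] met a similar loss for inviscid liquid crystals, where the moving boundary limits the regularity of the director. They test the differentiated director equation against a second multiplier, the top-order velocity contracted with the gradient of the director. After an integration by parts in time, the dangerous terms cancel or form an exact time derivative. Our argument also uses a second multiplier, although we use none of their estimates.

The new point is how to find the multiplier. Let $U,Q$ be the good unknowns of velocity and pressure. To leading order, $\nabla^\varphi Q$ and the rough part of the current are both harmonic gradients determined by $h$. We deduce that

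$$\bar\partial^\alpha J=R\nabla^\varphi Q+\mathcal J,\qquad\mathcal J\in L^2,$$

where $R$ is a scalar operator of order zero with an imaginary symbol. Both $R$ and the cross product with $B$ are antisymmetric to leading order, so their product $S$ is symmetric to leading order. The momentum equation becomes

$$D_tU+(1-S)\nabla^\varphi Q=\mathcal J\times B_*+\cdots.$$

We test it against $(1-S)^{-1}U$. This restores the pressure gradient and leaves an exact time derivative. The term containing $\mathcal J$ then cancels against Ohm's law. The same identity repairs the vorticity estimate.

**Other ingredients.** The good unknowns are Alinhac's [3], in the form used in [13]. The factorization in Lemma 2.4 follows [2, 1]. The damping of vorticity by a transversal field was discovered by Wang and Xin [20, 21]. The weak form of the magnetic system goes back to [10]. We also use modified energies as in [9], cross terms as in [17], and the combination of bounded high norms with decaying low norms as in [8]. In the physics literature, the anisotropic effect of a current on surface waves was studied by Shercliff [16].

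### 1.5 Organization of this article

Section 2 collects tools, and Section 3 solves an approximate system. Section 4 treats the magnetic field and proves the key cancellation. Sections 5 and 6 estimate normal and tangential derivatives. These estimates are proved at once for a solution and for a difference of solutions. They give global existence in Section 7 and uniqueness in Section 8.

**List of notations.**

1. $\bar\nabla=(\partial_1,\partial_2)$, and $\bar\partial^\alpha$ denotes a horizontal derivative.
2. $(\cdot,\cdot)$ is the $L^2$ product over the common domain of its arguments. The product $(\cdot,\cdot)_\varphi$ has weight $\partial_3\varphi$.
3. $[\![f]\!]_r=\sum_{2k\le r}\|\partial_t^kf\|_{r-2k}$, with $|\cdot|$ in place of $\|\cdot\|$ on $\mathbb T^2$.
4. $\|f\|_*=\|f\|_0+\|\Lambda^{-1}\partial_3f\|_0$.
5. Implicit constants depend only on $s,g,\kappa,B_*$. The number $\vartheta>0$ is small in terms of these.

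## 2. Preliminary results

### 2.1 Elliptic estimates

**Lemma 2.1.** Let $r\ge0$ be an integer. For a vector field $Y$ on $\Omega_-$,

$$\|Y\|_{r+1}\lesssim\|\operatorname{div}Y\|_r+\|\operatorname{curl}Y\|_r+\|Y_3\|_{H^{r+1/2}(\Sigma)}+\|Y_h\|_{H^{r+1/2}(\Sigma_-)}.\tag{2.1}$$

If $Y\in H^1(\Omega)$, $Y_3=0$ on $\Sigma_-$ and $Y_h=0$ on $\Sigma_+$, then

$$\|Y\|_{r+1}\lesssim\|\operatorname{div}Y\|_r+\|\operatorname{curl}Y\|_r.\tag{2.2}$$

If $\operatorname{div}(\nabla q-f)=f_0$ in $\Omega_-$ and $(\nabla q-f)_3=0$ on $\Sigma_-$, then

$$\|q\|_{r+1}\lesssim\|f\|_r+\|f_0\|_{\max(r-1,0)}+\|q\|_{H^{r+1/2}(\Sigma)}.\tag{2.3}$$

**Proof.** Subtract a lifting of the boundary values. In the first two cases we then have $\|\nabla Y\|_0^2=\|\operatorname{div}Y\|_0^2+\|\operatorname{curl}Y\|_0^2$, and each component vanishes on one face. In the third case, test against $q$. Poincaré's inequality gives the case $r=0$. For larger $r$, differentiate horizontally and solve the equations for the normal derivatives on each side of $\Sigma$. ∎

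For small $\eta$, the same proof with horizontal difference quotients gives regularity of weak solutions of the corresponding problems with $\nabla^\varphi$ in place of $\nabla$.

Let $\mathbb P$ be the orthogonal projection in $L^2(\Omega_-)$ with kernel $\{\nabla\psi:\psi\in H^1,\ \psi|_{\Sigma_-}=0\}$. Its range consists of the divergence-free fields with $Y_3=0$ on $\Sigma$. Using horizontal Fourier series, define $KY\in H^1(\Omega)$ by

$$\operatorname{curl}KY=1_{\Omega_-}\mathbb PY,\quad\operatorname{div}KY=0,\quad(KY)_3|_{\Sigma_-}=0,\quad(KY)_h|_{\Sigma_+}=0.$$

Both operators commute with $\Lambda$, and Lemma 2.1 gives

$$\|\mathbb PY\|_r+\|KY\|_{r+1}\lesssim\|Y\|_r,\qquad\|\Lambda K^*f\|_0\lesssim\|f\|_0.\tag{2.4}$$

### 2.2 Geometric identities

Define matrices $\mathsf A,\mathsf C,\mathsf G$ by

$$\mathsf AY=Y+Y_3\nabla\tilde\eta,\qquad\mathsf CY=(\partial_3\varphi\,Y_h,\ Y\cdot N),\qquad\mathsf G=\mathsf C\mathsf A^{-1}.$$

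They are smooth functions of $\nabla\tilde\eta$ and equal $I$ when $\eta=0$. The matrix $\mathsf G$ is symmetric, and

$$\mathsf A\nabla^\varphi\psi=\nabla\psi,\qquad\operatorname{curl}(\mathsf AY)=\mathsf C\operatorname{curl}^\varphi Y,\qquad\operatorname{div}(\mathsf CY)=\partial_3\varphi\operatorname{div}^\varphi Y.\tag{2.5}$$

Let

$$\mathcal V=\{Y\in H(\operatorname{curl};\Omega):\operatorname{curl}Y=0\text{ in }\Omega_+,\ Y_h=0\text{ on }\Sigma_+\}.$$

Its $L^2$ closure $\mathcal H$ consists of the fields that equal $\nabla\psi$ in $\Omega_+$ with $\psi|_{\Sigma_+}=0$. The orthogonal projection $\Pi$ onto $\mathcal H$ is bounded in each norm $\|\cdot\|_r$. Put

$$\beta=\mathsf Ab,\qquad j=\mathsf CJ=\operatorname{curl}\beta,\qquad F=\mathsf A(E+\partial_t\tilde\eta\,b\times e_3).$$

Let $F^e$ be the image of $F$ under a fixed Sobolev extension from $\Omega_-$ to $\Omega$.

**Lemma 2.2.** Suppose that initially $\operatorname{div}^\varphi b=0$ in $\Omega$ and $b_3=0$ on $\Sigma_-$. For regular $b$, system (1.4) is equivalent to $\beta\in\mathcal V$ and

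$$(\partial_t(\mathsf G\beta),Y)=(F,\operatorname{curl}Y)\qquad\text{for all }Y\in\mathcal V.\tag{2.6}$$

It implies that $\mathbb Pj=j$ and

$$\partial_t\beta=\Pi\big(\operatorname{curl}F^e-\partial_t((\mathsf G-I)\beta)\big),\tag{2.7}$$

$$K^*(\mathsf C\partial_t^\varphi b)=\mathbb P(\mathsf AE).\tag{2.8}$$

**Proof.** If $\operatorname{div}^\varphi b=0$, direct differentiation gives

$$\partial_t(\mathsf Cb)=\mathsf C\partial_t^\varphi b+\operatorname{curl}\mathsf A(\partial_t\tilde\eta\,b\times e_3).$$

Under (1.4), the field $\partial_t(\mathsf G\beta)-\operatorname{curl}F^e$ therefore vanishes in $\Omega_-$. It is divergence free in $\Omega$, so it is orthogonal to $\mathcal H$. This is (2.7), and integration by parts gives (2.6).

Conversely, testing (2.6) with gradients propagates the two constraints. Testing with fields that vanish in $\Omega_+$ gives the induction equation and the condition on $E$.

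Finally, the identity above turns (2.6) into $(\mathsf C\partial_t^\varphi b,Y)=(\mathsf AE,\operatorname{curl}Y)$. Taking $Y$ in the range of $K$ gives (2.8). ∎

The field $b-Kj$ satisfies the boundary conditions in (2.2), and its divergence and curl are quadratic:

$$
\begin{aligned}
\operatorname{div}(b-Kj)&=(\operatorname{div}-\operatorname{div}^\varphi)b,\\
\operatorname{curl}(b-Kj)&=(\operatorname{curl}-\operatorname{curl}^\varphi)b+1_{\Omega_-}(I-\mathsf C)J.
\end{aligned}\tag{2.9}
$$

### 2.3 Product estimates

For vector-valued functions $f,f^\flat$ and a smooth function $\Psi$, write $f'=f-f^\flat$ and $\Psi(f)'=\Psi(f)-\Psi(f^\flat)$. Give $\partial_t^k\partial^\alpha$ the weight $2k+|\alpha|$.

**Lemma 2.3.** Let $\rho\le\vartheta$, and assume one of the following.

- (A) $n=s$, $f^\flat=0$, $\|f\|_{W^{2,\infty}}\lesssim\rho$, and the derivatives of $f$ of weight at most $m$ are $O(\vartheta)$ in $L^\infty$.
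- (B) $n=4$, and the derivatives of $f,f^\flat$ of weight at most $4$ are $O(\rho)$ in $L^\infty$.

Then the following hold on $\Omega_\pm$ and on $\mathbb T^2$.

1. If $D\Psi(0)=0$ and $r+2k\le n$, then $\|\partial_t^k\Psi(f)'\|_r\lesssim\vartheta\sum_{i\le k}\|\partial_t^if'\|_r$. For $k=0$ one may replace $\vartheta$ by $\rho$.
2. If $1\le|\alpha|\le n$, then $\|\partial^\alpha\Psi(f)'-D\Psi(f)\partial^\alpha f'\|_0\lesssim\rho\|f'\|_{|\alpha|-1}$.
3. If $|\alpha|=n$, then $\|\Lambda^{-1}(\bar\partial^\alpha\Psi(f)'-D\Psi(f)\bar\partial^\alpha f')\|_0\lesssim\rho\|f'\|_{n-2}$.

**Proof.** In case (A), each term of the chain rule has at most one factor of weight above $m$. Putting the heaviest factor in $L^2$ gives the first bound in (1). The second bound and (2) are the Moser estimates.

In case (B), apply Leibniz' rule to $\Psi(f)'=\big(\int_0^1D\Psi(f^\flat+\tau f')\,d\tau\big)f'$. For (2), note that the coefficient equals $D\Psi(f)+O(|f'|)$ and that $\partial^\alpha f'=O(\rho)$.

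For (3), write $\bar\partial^\alpha=\partial_i\bar\partial^{\alpha_1}$ and apply (2) to $\alpha_1$. The remaining term is $(\partial_iD\Psi(f))\bar\partial^{\alpha_1}f'$, from which one more horizontal derivative can be pulled out. ∎

### 2.4 Horizontal paradifferential operators

Let $a(x_h,\xi)$ be homogeneous of degree $d$ in $\xi$, with all $\xi$-derivatives in $W^{3,\infty}(\mathbb T^2)$ on $|\xi|=1$. Let $T_a$ be its paradifferential operator, with $t$ and $x_3$ as parameters. We say that an operator has *order $d$* if it maps $H^\mu(\mathbb T^2)$ to $H^{\mu-d}(\mathbb T^2)$ whenever both indices lie in $[-2,2]$. We use the following facts from [14, Chapters 5–6]; see also [1].

- $T_a$ has order $d$.
- $T_{a_1}T_{a_2}-T_{a_1a_2}$ has order $d_1+d_2-1$, and $T_a^*-T_{\bar a}$ has order $d-1$.
- If $a=a(x_h)$, then $a-T_a$ has order $-1$.

The bounds are linear in finitely many seminorms of each symbol. The first uses only $L^\infty$ seminorms. Define

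$$\lambda=\big((1+|\bar\nabla\tilde\eta|^2)|\xi|^2-(\bar\nabla\tilde\eta\cdot\xi)^2\big)^{1/2}.$$

**Lemma 2.4.** If $|\eta|_8\le\vartheta$ and $Q\in H^1(\Omega_-)$, then on $\Sigma$

$$|(\mathsf G\nabla Q)_3-T_\lambda Q|_{-1/2}\lesssim\|\Lambda^{-1}\operatorname{div}(\mathsf G\nabla Q)\|_0+\|Q\|_*.$$

**Proof.** Let $z=(\mathsf G\nabla Q)_3-T_\lambda Q$ in $\Omega_-$. With $k,l$ summed over $1,2$, set $\mu=(\lambda+i\mathsf G^{3k}\xi_k)/\mathsf G^{33}$. We have

$$\lambda^2=\mathsf G^{33}\mathsf G^{kl}\xi_k\xi_l-(\mathsf G^{3k}\xi_k)^2.$$

In the expression $\partial_3z+T_\mu z-\operatorname{div}(\mathsf G\nabla Q)$, the operators acting on $\partial_3Q$ and on $Q$ have principal symbols

$$-i\mathsf G^{3k}\xi_k-\lambda+\mu\mathsf G^{33}=0,\qquad\mathsf G^{kl}\xi_k\xi_l+\mu(i\mathsf G^{3k}\xi_k-\lambda)=0.$$

They therefore have orders $0$ and $1$. Since $\mu=|\xi|(1+O(\vartheta))$, we obtain

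$$\|\Lambda^{-1}(\partial_3z+\Lambda z)\chi\|_0\lesssim\|\Lambda^{-1}\operatorname{div}(\mathsf G\nabla Q)\|_0+\|Q\|_*+\vartheta\|\chi z\|_0,$$

where $\chi=\chi(x_3)$. Pairing $\partial_3z+\Lambda z$ with $\chi^2\Lambda^{-1}z$ gives

$$\tfrac12|z|_{-1/2}^2+\|\chi z\|_0^2+O(\|\chi z\|_0\|\Lambda^{-1}z\|_0).$$

As $\|\Lambda^{-1}z\|_0\lesssim\|Q\|_*$, Young's inequality finishes the proof. ∎

## 3. The $\varepsilon$-approximate system and functional framework

### 3.1 The system and its time derivatives

Let $0\le\varepsilon\le1$. Let $\zeta(t,x_h)$ have zero mean, vanish for $t\ge1$, and satisfy

$$|\zeta|_{s-1}+[\![\partial_t\zeta]\!]_{s-2}\lesssim\delta,\qquad\int_0^\infty Z^2dt\lesssim\delta^2,\tag{3.1}$$

where $Z=\delta1_{t\le1}+|\zeta|_{s-1/2}+|\partial_t^m\zeta|_1$. Put

$$\gamma=-\varepsilon(|\bar\nabla|\tilde\eta-\tilde\zeta),\qquad w=u+\gamma e_3,\qquad D_t=\partial_t^\varphi+w\cdot\nabla^\varphi=\partial_t+V\cdot\nabla,$$

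so that $V=(u_h,(w\cdot N-\partial_t\tilde\eta)/\partial_3\varphi)$. The $\varepsilon$-system consists of (1.4) and

$$
\begin{cases}
D_tu+\nabla^\varphi q=J\times B,\quad\operatorname{div}^\varphi u=0&\text{in }\Omega_-,\\
\partial_t\eta+\varepsilon|\bar\nabla|\eta=u\cdot N+\varepsilon\zeta,\quad q=g\eta&\text{on }\Sigma,\\
u_3=0&\text{on }\Sigma_-.
\end{cases}\tag{3.2}
$$

For $\varepsilon=0$ this is the original problem. The mean of $\eta$ is conserved, and $V$ is tangent to $\partial\Omega_-$. Following the flow of $V$, we find

$$\frac d{dt}(f_1,f_2)_\varphi=(D_tf_1,f_2)_\varphi+(f_1,D_tf_2)_\varphi+(f_1,f_2\,\partial_3^\varphi\gamma)_\varphi\tag{3.3}$$

whenever $f_i,D_tf_i\in L^2_tL^2_x$. The pressure solves

$$
\begin{gathered}
\operatorname{div}\big(\mathsf G\nabla q-\mathsf C(J\times B)\big)=-\partial_3\varphi\,\partial_i^\varphi w_k\,\partial_k^\varphi u_i,\\
q|_\Sigma=g\eta,\qquad(\nabla q-J\times B)_3|_{\Sigma_-}=0.
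\end{gathered}\tag{3.4}
$$

For small data at a given time, (3.4), (3.2) and (2.7) determine the derivatives $\partial_t^k(u,b,\eta)$, $k\le m$, recursively.

**Definition 3.1.** Small data $(u,b,\eta)\in H^s$ are *compatible* if the following hold.

- $\int\eta=0$, $\operatorname{div}^\varphi u=0$, $\operatorname{div}^\varphi b=0$ in $\Omega_\pm$, and $\operatorname{curl}^\varphi b=0$ in $\Omega_+$.
- $u_3=b_3=0$ on $\Sigma_-$, and $b_h=0$ on $\Sigma_+$.
- For $0\le k<m$, the computed derivative $\partial_t^kb$ is continuous across $\Sigma$, and $\partial_t^kE_h=0$ on $\Sigma_-$.

In Theorem 1.1 the derivatives are computed with $\varepsilon=0$.

Set

$$X_r=\|u\|_r+\|b\|_r+|\eta|_r+\delta1_{t\le1},\qquad\mathbb X_r=X_r+[\![\partial_tu]\!]_{r-1}+[\![\partial_t\eta]\!]_{r-1}+[\![b]\!]_r.$$

We work in two settings simultaneously.

- **(A)** We have one solution of the $\varepsilon$-system with $X_s\le\vartheta$. A prime denotes the deviation from equilibrium. We put $n=s$ and $\rho=X_8$.
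- **(B)** We have two $H^s$ solutions of the original problem, with $\varepsilon,\zeta,\delta,Z$ set to zero in all formulas. A prime denotes their difference. We put $n=4$ and assume $\rho:=X_{10}+X_{10}^\flat\le\vartheta$, where $\flat$ marks the second solution.

The norms of $(u',b',\eta')$ are written $X_r'$ and $\mathbb X_r'$; in (A) they equal $X_r$ and $\mathbb X_r$. Unprimed coefficients belong to the first solution. We write $n=2l$.

**Lemma 3.2.** In both settings, for $2\le r\le n$,

$$\mathbb X_r'+[\![\nabla q']\!]_{r-1}+\|q'\|_0\lesssim X_r',\qquad|\partial_t^{l+1}\eta'|_{1/2}\lesssim X_n'+Z.$$

**Proof.** Begin with (A). Suppose that the time derivatives of $(u,b,\eta)$ up to order $k$ have been bounded as claimed, and that $2k<r$. Apply $\partial_t^k$ to the equations. Lemma 2.3(1) gives, in order,

$$
\begin{aligned}
\|\partial_t^kq'\|_{r-2k}&\lesssim X_r'&&\text{by (3.4) and (2.3)},\\
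|\partial_t^{k+1}\eta'|_{r-1-2k}+\|\partial_t^{k+1}u'\|_{r-1-2k}&\lesssim X_r'&&\text{by (3.2) and the trace theorem},\\
\|\partial_t^{k+1}b'\|_{r-2-2k}&\lesssim X_r'&&\text{by (2.7), if }2k+2\le r.
\end{aligned}
$$

The only terms on the right that have not already been estimated are $(\mathsf G-I)\nabla\partial_t^kq'$ and $(\mathsf G-I)\partial_t^{k+1}\beta'$, and these are absorbed. The terms containing $\gamma$ in (3.4) are admissible because $\nabla\gamma\in H^{r-2}$ and $\nabla\partial_t^i\gamma\in H^{r-1-2i}$ for $1\le i\le k$. This closes the induction.

The argument also works with $10$ in place of $s$. It therefore provides the coefficient bounds needed in (B), where the same induction applies.

For the last claim, apply $\partial_t^{l-1}$ to the kinematic equation. Since $\partial_t^{l-1}(u',\eta')$ is bounded in $H^3$, we get $|\partial_t^l\eta'|_2\lesssim X_n'$. Differentiate once more and use $\|\partial_t^lu'\|_1\lesssim X_n'$. ∎

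By Sobolev embedding, Lemma 3.2 verifies the hypotheses of Lemma 2.3 in all its applications to solutions below.

The proof of Lemma 3.2 takes place at a fixed time. With $\varepsilon=0$, it gives $|\eta_k|_{s+1-2k}\lesssim\delta$ for $1\le k\le m$, where $\eta_k=\partial_t^k\eta(0)$ is computed from the data. We now choose

$$\zeta=\chi(t\Lambda)|\bar\nabla|\eta_0+\sum_{k=1}^{m-1}\frac{t^k}{k!}\chi(t\Lambda^2)|\bar\nabla|\eta_k.$$

Plancherel's theorem gives (3.1). Moreover $\partial_t^k\zeta(0)=|\bar\nabla|\eta_k$ for $k<m$. Hence the initial time derivatives do not depend on $\varepsilon$, and the data are compatible for every $\varepsilon$.

### 3.2 The magnetic system

The next lemma uses only (1.4) and the smallness of the coefficients. In (A) this means $\mathbb X_s\lesssim\vartheta$.

**Lemma 3.3.** Let $y=\partial_t^l\beta'$, and assume $[\![\partial_tb']\!]_{n-1}\in L^2_t$. Then

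$$[\![b']\!]_n\lesssim\|y\|_0+[\![u']\!]_{n-1}+\vartheta\mathbb X_n',\tag{3.5}$$

$$[\![\partial_tb']\!]_{n-1}\lesssim\|\operatorname{curl}y\|_0+[\![\partial_tu']\!]_{n-2}+\vartheta\mathbb X_n',\tag{3.6}$$

$$\frac d{dt}(\mathsf Gy,y)+\kappa\|\operatorname{curl}y\|_0^2\lesssim\|\partial_t^lu'\|_0^2+\vartheta\big(\mathbb X_n'^2+|\partial_t^{l+1}\eta'|_{1/2}^2\big).\tag{3.7}$$

**Proof.** The current satisfies

$$
\begin{gathered}
\operatorname{div}^\varphi J=0,\qquad\kappa\operatorname{curl}^\varphi J=\operatorname{curl}^\varphi(u\times B)-\partial_t^\varphi b,\\
J\cdot N|_\Sigma=0,\qquad\kappa J_h|_{\Sigma_-}=(u\times B)_h.
\end{gathered}\tag{3.8}
$$

Apply (2.1) to $\partial_t^kJ'$ and (2.2) to $\partial_t^kb'$, and estimate the quadratic terms by Lemma 2.3(1). This gives

$$\|\partial_t^kb'\|_r\lesssim\|\partial_t^{k+1}b'\|_{r-2}+\|\partial_t^ku'\|_{r-1}+\vartheta\Big(\mathbb X_n'+\sum_{i\le k}\|\partial_t^ib'\|_r\Big)$$

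for $r=n-2k$ with $0\le k<l$, and for $r=n+1-2k$ with $1\le k<l$. From $b=\mathsf A^{-1}\beta$, $J=\mathsf C^{-1}\operatorname{curl}\beta$ and (2.2), we also have

$$\|\partial_t^lb'\|_0\lesssim\|y\|_0+\vartheta\mathbb X_n',\qquad\|\partial_t^lb'\|_1\lesssim\|\operatorname{curl}y\|_0+\vartheta\mathbb X_n'.$$

Descending induction in $k$ proves (3.5) and (3.6).

Next, put $\Theta=\mathbb X_n'+|\partial_t^{l+1}\eta'|_{1/2}$. Leibniz' rule gives

$$
\begin{aligned}
\partial_t^{l+1}(\mathsf G\beta)'&=\partial_t(\mathsf Gy)+O_{L^2}(\vartheta\Theta),\\
\partial_t^lF'&=-\kappa\operatorname{curl}y+\partial_t^lu'\times B_*+O_{L^2}\big(\vartheta\Theta+\vartheta\|\operatorname{curl}y\|_0\big).
\end{aligned}
$$

For the first line in (A), note that $\partial_t^i\mathsf G\in L^\infty$ for $i<m$, while the higher derivatives of $\mathsf G$ multiply $\beta$ or $\partial_t\beta$. Now differentiate (2.6) $l$ times and test against $y$. This gives (3.7). ∎

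### 3.3 Solvability for $\varepsilon>0$

**Proposition 3.4.** There are $d_0,C_1>0$ independent of $\varepsilon$, and times $T_\varepsilon\in(0,1]$, with the following property. Suppose that the data at time $t_0$ are compatible for the $\varepsilon$-system, and that $\max(\delta,X_s(t_0))\le d\le d_0$. Then there is a solution on $[t_0,t_0+T_\varepsilon]$ with $X_s\le C_1d$. It is continuous in $H^s$, compatible at each time, and satisfies

$$|\eta|_{s+1/2}+\|J\|_s+\|q\|_{s+1}+[\![\partial_tb]\!]_{s-1}\in L^2_t.\tag{3.9}$$

**Proof.** We choose $L$ large, then $d_0$ small, then $T=T_\varepsilon$ small. Let $\mathcal K$ be the set of fields $u$ such that

$$u_3|_{\Sigma_-}=0,\qquad\sup_t\big(\|u\|_s+[\![\partial_tu]\!]_{s-1}\big)\le Ld,$$

and $\partial_t^ku(t_0)$ equals the computed derivative $u_k$ for $k<m$. This set is convex and compact in $C_tH^{s-1}$.

It is also nonempty. Extend the $u_k$ to $\mathbb T^2\times\mathbb R$ and form

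$$\sum_{k<m}\frac{(t-t_0)^k}{k!}\chi\big((t-t_0)(1-\Delta)\big)u_k.$$

Then subtract a lifting of the trace of the third component on $\Sigma_-$. We now define a map $u\mapsto\hat u$ on $\mathcal K$.

*Step 1: the surface.* Given $u$, the kinematic equation is linear in $\eta$. Its solution satisfies

$$\frac d{dt}|\eta|_s^2+\varepsilon|\eta|_{s+1/2}^2\lesssim|\eta|_s^2+\varepsilon^{-1}\|u\|_s^2(1+|\eta|_s^2)+\varepsilon Z^2.$$

Thus $\eta\in C_tH^s\cap L^2_tH^{s+1/2}$, and $|\eta|_s\lesssim d$ for small $T$. As in Lemma 3.2, the equation bounds $[\![\partial_t\eta]\!]_{s-1}$ and $\|\partial_t^{m+1}\eta\|_{L^2_tH^{1/2}}$ by $CLd$. Integration in time and interpolation then give

$$[\![u]\!]_{s-1}+\sum_{k<m}|\partial_t^k\eta|_{s-2k}\lesssim d+LdT^{1/2}\lesssim d.$$

*Step 2: the magnetic field.* Equation (2.6) is now linear in $\beta$, of the form

$$\frac d{dt}(\mathsf G\beta,Y)+\mathfrak a(t;\beta,Y)=\langle f,Y\rangle.$$

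Here $\mathsf G$ is positive and Lipschitz in time, and $\mathfrak a$ is bounded on $\mathcal V$ and coercive modulo the $L^2$ norm. For $f\in L^2_t\mathcal V^*$ and data in $\mathcal H$, Lions' theorem [18, Chapter III] gives a unique solution in $C_t\mathcal H\cap L_t^2\mathcal V$, together with the energy identity.

By compatibility, the computed derivatives $\partial_t^k\beta(t_0)$ lie in $\mathcal V$ for $k<m$ and in $\mathcal H$ for $k=m$. They satisfy the first $m-1$ time derivatives of (2.6). For $k=1,\dots,m$ in turn, we solve the $k$ times differentiated equation with these initial values and integrate in time. Uniqueness identifies its solution with $\partial_t^k\beta$.

At each step, (3.8) and elliptic regularity give the corresponding spatial regularity. The differentiated coefficients are in $L^2$, and the unbounded ones multiply only $\beta$, $\partial_t\beta$ or $\operatorname{curl}\beta$, which are bounded by the earlier steps. So every source term is admissible. We conclude that $[\![b]\!]_s$ is continuous and $[\![\partial_tb]\!]_{s-1}\in L_t^2$.

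As long as $[\![b]\!]_s\le Ld$, Lemma 3.3 applies with $\vartheta\approx Ld$. It gives

$$[\![b]\!]_s\lesssim d+LdT^{1/2}+(Ld)^{3/2}\lesssim d.$$

By continuity this holds on the whole interval. The same lemma bounds $[\![\partial_tb]\!]_{s-1}$ in $L^2_t$ by $CLd$.

*Step 3: the pressure and the velocity.* Solve (3.4), and put $f=J\times B-\nabla^\varphi q$. By (2.3) and the preceding bounds, $[\![f]\!]_{s-1}\lesssim d$. Applying (2.1) to (3.8), and (2.3) to (3.4), with one more derivative gives

$$\|J\|_s+\|q\|_{s+1}+\|f\|_s+\|V\|_s\lesssim Ld+\|\partial_tb\|_{s-1}+|\eta|_{s+1/2}+Z.$$

The right side has $L^2_t$ norm at most $C_\varepsilon Ld$.

Let $\hat u$ solve $D_t\hat u=f$ with the given initial velocity. Since $V$ is tangent to the boundary, the transport estimate gives $\hat u\in C_tH^s$ and

$$\|\hat u\|_s\lesssim\Big(d+\int\|f\|_s\,dt\Big)\exp\Big(C\int\|V\|_s\,dt\Big)\lesssim d$$

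for small $T$. The equation then gives $[\![\partial_t\hat u]\!]_{s-1}\lesssim d$ and reproduces the $u_k$. On $\Sigma_-$ we have $D_t\hat u_3=0$. Hence $\hat u\in\mathcal K$.

The uniform bounds and uniqueness for the linear problems show that $u\mapsto\hat u$ is continuous. Schauder's theorem gives a fixed point. There, (3.4) implies $D_t\operatorname{div}^\varphi u=0$, so we have solved (3.2). Compatibility at each time follows by differentiating the boundary conditions. ∎

## 4. Energy estimate I: Estimate for $b$

From now on, (A) refers to a solution with $\varepsilon>0$ and the regularity (3.9). This regularity justifies the computations below, but the constants do not depend on $\varepsilon$. Put

$$\mathcal D=X_n'+[\![\partial_tb']\!]_{n-1}+\sqrt\varepsilon\,|\eta|_{s+1/2}+Z.$$

The symbol $\mathcal R$ denotes any term with $\|\mathcal R\|_0\lesssim\rho\mathcal D$.

### 4.1 Parabolic estimates

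Lemmas 3.2 and 3.3 give the following.

**Proposition 4.1.** The energy $\mathcal E_b=(\mathsf Gy,y)$ satisfies

$$\mathcal E_b\lesssim X_n'^2,\qquad\|b'\|_n^2\lesssim\mathcal E_b+X_{n-1}'^2+\vartheta X_n'^2,$$

$$\frac d{dt}\mathcal E_b+c\big(\|b'\|_n^2+[\![\partial_tb']\!]_{n-1}^2\big)\lesssim X_{n-1}'^2+\vartheta X_n'^2+Z^2.\tag{4.1}$$

**Lemma 4.2.** We have

$$\|\kappa(\operatorname{curl}^\varphi J)'-B_*\cdot\nabla u'+\partial_tb'\|_{n-1}\lesssim\rho\mathcal D,\tag{4.2}$$

$$\|(\Delta^\varphi q)'\|_{n-1}+\|\nabla\partial_tq'\|_{n-2}\lesssim\mathcal D,\tag{4.3}$$

$$\|\partial_t(b-KJ)'\|_{n-1}\lesssim\rho\mathcal D.\tag{4.4}$$

**Proof.** Estimate (4.2) follows from (3.8), $\operatorname{div}^\varphi u=0$ and Lemma 2.3(1). The first bound in (4.3) follows from (4.2) and

$$\Delta^\varphi q=B\cdot\operatorname{curl}^\varphi J-|J|^2-\partial_i^\varphi w_k\,\partial_k^\varphi u_i.$$

For the second, differentiate (3.4) in time, apply (2.3), and use $\|\partial_tJ'\|_{n-2}\lesssim\mathcal D$.

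For (4.4), write $b-KJ=(b-Kj)+K((\mathsf C-I)J)$. By (2.9), (2.2) and (2.4), we need only bound in $H^{n-2}$ the time derivative of an expression quadratic in $(\nabla\tilde\eta,\nabla b)$. Lemma 2.3(1) with $k=0$ applies, since $\nabla\partial_t\tilde\eta'$ and $\nabla\partial_tb'$ are $O(\mathcal D)$ in $H^{n-2}$. ∎

### 4.2 The good unknowns

Fix a horizontal derivative $\bar\partial^\alpha$ of order $n$. Define

$$h=\bar\partial^\alpha\eta',\qquad U=\bar\partial^\alpha u'-\tilde h\,\partial_3^\varphi u,\qquad Q=\bar\partial^\alpha q'-\tilde h\,\partial_3^\varphi q.$$

The Taylor coefficient is $a=g-\partial_3^\varphi q|_\Sigma=g+O(\rho)$.

**Lemma 4.3.** We have $\|U\|_*+\|Q\|_*\lesssim X_n'$ and

$$D_tU+\nabla^\varphi Q=\bar\partial^\alpha J'\times B+\mathcal R,\qquad\operatorname{div}^\varphi U=\mathcal R,\tag{4.5}$$

$$\|\Lambda^{-1}\operatorname{div}(\mathsf G\nabla Q)\|_0\lesssim\mathcal D.\tag{4.6}$$

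Moreover $U_3=0$ on $\Sigma_-$, and on $\Sigma$

$$Q=ah,\qquad(\partial_t+u_h\cdot\bar\nabla+\varepsilon|\bar\nabla|)h=U\cdot N+\varepsilon\bar\partial^\alpha\zeta+O_{L^2}(\rho X_n').\tag{4.7}$$

**Proof.** The first bound follows from Lemma 3.2, because $\bar\partial^\alpha$ is horizontal. Lemma 2.3(2) gives

$$
\begin{aligned}
\bar\partial^\alpha(\partial_i^\varphi f)'&=\partial_i^\varphi\bar\partial^\alpha f'-(\partial_i^\varphi\tilde h)\,\partial_3^\varphi f+\mathcal R\qquad(f=u,q),\\
\bar\partial^\alpha(D_tu)'&=D_t\bar\partial^\alpha u'-(D_t\tilde h)\,\partial_3^\varphi u+\bar\partial^\alpha w'\cdot\nabla^\varphi u+\mathcal R.
\end{aligned}
$$

Here $\|\tilde h\|_0+\|w'\|_n\lesssim\mathcal D$, and $J\times\bar\partial^\alpha b'=\mathcal R$. This proves (4.5). The same rule on $\Sigma$ gives (4.7).

The linearization of $\Delta^\varphi q$ in the direction $(\bar\partial^\alpha q',\tilde h)$ is $\Delta^\varphi Q+\tilde h\,\partial_3^\varphi\Delta^\varphi q$. Apply Lemma 2.3(3) with $f=(\nabla\tilde\eta,\nabla^2\tilde\eta,\nabla q,\nabla^2q)$. Together with (4.3), this gives (4.6). ∎

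### 4.3 The key cancellation

Using the values of $J_h$ and $\lambda$ on $\Sigma$, define

$$R=\chi(x_3)T_{\mathsf r},\qquad\mathsf r=\frac{iJ_h\cdot\xi}{a\lambda}.$$

The operator $R$ preserves real functions. By Section 2.4, the following operators all have bounds $O(\rho)$.

- $R$, $[\nabla,R]$ and $[\partial_t,R]$ have order $0$.
- $R+R^*$, and the commutator of $R$ with a coefficient bounded in $W^{3,\infty}$, have order $-1$.

The same is true for $R^*$. Writing $[V_i\partial_i,R]=V_i[\partial_i,R]+[V_i,R]\partial_i$, we obtain

$$\|[D_t,R]Y\|_0+\|[D_t,R^*]Y\|_0\lesssim\rho\|Y\|_*.\tag{4.8}$$

**Proposition 4.4 (Splitting of the current).** Let $\mathcal J=\bar\partial^\alpha J'-R\nabla^\varphi Q$. Then

$$(1-\mathbb P)\mathcal J=\mathcal R,\qquad\kappa\mathcal J=\mathbb P(U\times B_*)-K^*\partial_t\bar\partial^\alpha b'+\mathcal R.\tag{4.9}$$

In particular,

$$\|\mathcal J\|_0\lesssim\|\bar\partial^\alpha u'\|_0+\|\partial_tb'\|_{n-1}+\rho\mathcal D.\tag{4.10}$$

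Furthermore,

$$\|K\mathcal J\|_0\lesssim X_n',\qquad\|\Lambda^{-1}\partial_t(K\mathcal J-\bar\partial^\alpha b')\|_0\lesssim\rho\mathcal D.\tag{4.11}$$

**Proof.** *Step 1: the gradient part.* Let $\psi$ vanish on $\Sigma_-$, with $\|\psi\|_1=1$. Then $(\mathsf CJ,\nabla\psi)=0$. By Lemma 2.3(2),

$$\bar\partial^\alpha(\mathsf CJ)'=\mathsf C\bar\partial^\alpha J'+(J_h\partial_3\tilde h,\,-J_h\cdot\bar\nabla\tilde h)+\mathcal R.$$

When we integrate by parts in the middle term, the second derivatives of $\psi$ cancel:

$$
\int_{\Omega_-}\big(\partial_3\tilde h\,J_h\cdot\bar\nabla\psi-J_h\cdot\bar\nabla\tilde h\,\partial_3\psi\big)
=\int_\Sigma hJ_h\cdot\bar\nabla\psi+\int_{\Omega_-}\tilde h\big((\bar\nabla\cdot J_h)\partial_3\psi-\partial_3J_h\cdot\bar\nabla\psi\big).
$$

One more integration by parts on $\Sigma$ gives

$$(\mathsf C\bar\partial^\alpha J',\nabla\psi)=\int_\Sigma\psi\,J_h\cdot\bar\nabla h+O(\rho\mathcal D).\tag{4.12}$$

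On the other hand,

$$
\begin{aligned}
(\mathsf CR\nabla^\varphi Q,\nabla\psi)&=(\mathsf G\nabla Q,\nabla R^*\psi)+O(\rho\mathcal D)\\
&=\int_\Sigma(\mathsf G\nabla Q)_3\,R^*\psi+O(\rho\mathcal D)\\
&=\int_\Sigma\psi\,T_{\mathsf r}T_\lambda(ah)+O(\rho\mathcal D)\\
&=\int_\Sigma\psi\,J_h\cdot\bar\nabla h+O(\rho\mathcal D).
\end{aligned}
$$

The first line uses the commutator bounds and $\|\Lambda^{-1}\nabla Q\|_0\lesssim X_n'$. The second is Green's formula with (4.6). The third uses Lemma 2.4 and $Q=ah$. The last uses $\mathsf r\lambda a=iJ_h\cdot\xi$.

Subtracting this from (4.12), we obtain $(1-\mathbb P)\mathsf C\mathcal J=\mathcal R$.

*Step 2: the solenoidal part.* Apply $\bar\partial^\alpha$ to (2.8). By (2.4) and Lemma 2.3,

$$K^*\partial_t\bar\partial^\alpha b'=\mathbb P\big(\mathsf A\bar\partial^\alpha E'+E_3\nabla\tilde h\big)+\mathcal R.$$

We have

$$E_3\nabla\tilde h=\nabla(E_3\tilde h)+\mathcal R,\qquad\mathsf AR\nabla^\varphi Q=\nabla(RQ)+\mathcal R.$$

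Both potentials vanish on $\Sigma_-$, so $\mathbb P$ removes their gradients. Since $\bar\partial^\alpha E'=U\times B_*-\kappa\mathcal J-\kappa R\nabla^\varphi Q+\mathcal R$, it follows that

$$\kappa\mathbb P\mathsf A\mathcal J=\mathbb P(U\times B_*)-K^*\partial_t\bar\partial^\alpha b'+\mathcal R.$$

Now $\mathsf A,\mathsf C=I+O(\rho)$, and $\mathcal J\in L^2$ for almost every $t$. Combining Steps 1 and 2 and absorbing $\rho\|\mathcal J\|_0$ gives (4.10), and then (4.9).

*Step 3.* First, $\|K\mathcal J\|_0\lesssim\|\Lambda^{-1}\mathcal J\|_0\lesssim X_n'$. Next,

$$K\mathcal J-\bar\partial^\alpha b'=\bar\partial^\alpha(KJ-b)'-KR\nabla^\varphi Q.$$

The first term is handled by (4.4). By (4.3) and $|\partial_th|_{-1}\lesssim X_n'$, we have $\|\Lambda^{-2}\partial_t\nabla^\varphi Q\|_0\lesssim\mathcal D$. Hence

$$\|\Lambda^{-1}\partial_tKR\nabla^\varphi Q\|_0\lesssim\|\Lambda^{-2}\partial_t(R\nabla^\varphi Q)\|_0\lesssim\rho\mathcal D.\qquad∎$$

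Let $S_0Y=(RY)\times B$. Let $S$ be the symmetric part of $S_0$ for the product $(\cdot,\cdot)_\varphi$, and set

$$M=(1-S)^{-1}.$$

The operator $S$ is $O(\rho)$ in each of the norms $\|\cdot\|_0$, $\|\cdot\|_*$ and $\|\Lambda^{-1}\cdot\|_0$. Thus $M$ is symmetric, and $M=1+O(\rho)$ in these norms.

**Proposition 4.5 (Key cancellation).** We have $[D_t,M]U=\mathcal R$ and

$$MD_tU+\nabla^\varphi Q=\mathcal J\times B_*+\mathcal R,\tag{4.13}$$

$$\bar\partial^\alpha J'=-D_t(RMU)+\mathcal J+\mathcal R.\tag{4.14}$$

**Proof.** Modulo an operator of order $-1$ and size $O(\rho)$, the adjoint of $S_0$ sends $Y$ to

$$R^*(B\times Y)\equiv-B\times RY=S_0Y.$$

Therefore $(S_0-S)\nabla^\varphi Q=\mathcal R$. By (4.10) we also have $\mathcal J\times b=\mathcal R$. So (4.5) becomes

$$D_tU+(1-S)\nabla^\varphi Q=\mathcal J\times B_*+\mathcal R.$$

Applying $M$ gives (4.13).

By (4.8), $\|[D_t,S]Y\|_0\lesssim\rho\|Y\|_*$. Hence $[D_t,M]U=M[D_t,S]MU=\mathcal R$. Finally, applying $R$ to (4.13) gives $R\nabla^\varphi Q=-RMD_tU+\mathcal R$. Commuting $D_t$ past $M$ and $R$ yields (4.14). ∎

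## 5. Energy estimate II: Estimate for curl and div

We now write $U_\alpha,\mathcal J_\alpha,h_\alpha$ to show the dependence on $\alpha$. Put

$$\Xi=\|\bar\nabla u'\|_{n-1}+\|\partial_tb'\|_{n-1}+\rho\mathcal D.$$

**Proposition 5.1.** There is a horizontal field $W$ with $\|W\|_0\lesssim X_n'$ such that

$$\|u'\|_n\lesssim\|W\|_0+\|\bar\nabla u'\|_{n-1}+X_0'+\rho X_n',\tag{5.1}$$

$$\frac d{dt}(W,W)_\varphi+c\|W\|_0^2\lesssim\Xi^2.\tag{5.2}$$

**Proof.** The vorticity $\omega=\operatorname{curl}^\varphi u$ satisfies

$$D_t\omega=B\cdot\nabla^\varphi J-J\cdot\nabla^\varphi b-\nabla^\varphi w_k\times\partial_k^\varphi u.$$

By Lemma 2.3,

$$D_t\partial_3^{n-1}\omega'=B\cdot\nabla^\varphi\partial_3^{n-1}J'+\mathcal R.\tag{5.3}$$

Let $\nu=N/\partial_3\varphi$, so that $\nabla^\varphi=(\bar\nabla,0)+\nu\partial_3$. The divergence of $J$ determines $\nu\cdot\partial_3J$, and its curl determines $\nu\times\partial_3J$, up to horizontal derivatives. Consequently,

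$$\partial_3J=L_1\partial_1J+L_2\partial_2J+|\nu|^{-2}\operatorname{curl}^\varphi J\times\nu,$$

where the matrices $L_1,L_2$ are smooth functions of $\nabla\tilde\eta$.

Differentiate this identity $n-1$ times, using Lemma 2.3(2), and eliminate the normal derivatives of $J'$ in (5.3) one at a time. The term $\partial_3^{n-1}(\operatorname{curl}^\varphi J)'$ appears only at the first step. Every later derivative of $(\operatorname{curl}^\varphi J)'$ includes a horizontal derivative, so it is $O_{L^2}(\Xi)$ by (4.2). Using (4.2) for the first term as well, we get

$$B\cdot\nabla^\varphi\partial_3^{n-1}J'=\sum_{|\alpha|=n}L_\alpha\bar\partial^\alpha J'+\frac{B_{*3}^2}{\kappa}\,\partial_3^nu'\times e_3+O_{L^2}(\Xi),$$

where the $L_\alpha$ are smooth functions of $(\nabla\tilde\eta,b)$. Define

$$W=\Big(\partial_3^{n-1}\omega'+\sum_{|\alpha|=n}L_\alpha RMU_\alpha\Big)_h.$$

Then

$$W=-\partial_3^nu'\times e_3+O_{L^2}\big(\|\bar\nabla u'\|_{n-1}+\rho X_n'\big).\tag{5.4}$$

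By (4.14) and (4.10), the correction in $W$ cancels the rough part of the current. What remains is

$$D_tW+\frac{B_{*3}^2}{\kappa}W=O_{L^2}(\Xi).$$

Since $B_{*3}\neq0$, identity (3.3) gives (5.2).

The divergence equation gives $\|\partial_3^nu_3'\|_0\lesssim\|\bar\nabla u'\|_{n-1}+\rho X_n'$. Together with (5.4), this proves (5.1). ∎

## 6. Energy estimate III: Estimate for $\bar\partial^\alpha$

Define

$$\mathcal E=\sum_{|\alpha|=n}\Big((MU_\alpha,U_\alpha)_\varphi+\int_\Sigma ah_\alpha^2+\|K\mathcal J_\alpha\|_0^2\Big).$$

By Lemma 4.3 and (4.11),

$$\sum_{|\alpha|=n}\big(\|\bar\partial^\alpha u'\|_0^2+|\bar\partial^\alpha\eta'|_0^2\big)\lesssim\mathcal E\lesssim X_n'^2.$$

**Proposition 6.1.** In both settings,

$$\frac d{dt}\mathcal E+c\varepsilon|\eta|_{s+1/2}^2\lesssim\rho\mathcal D^2+Z^2.\tag{6.1}$$

**Proof.** Fix $\alpha$ and pair (4.13) with $U$. By (3.3), the symmetry of $M$ and Proposition 4.5,

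$$(MD_tU,U)_\varphi=\frac12\frac d{dt}(MU,U)_\varphi+O(\rho\mathcal D^2).$$

Green's formula and Lemma 4.3 give

$$
\begin{aligned}
(\nabla^\varphi Q,U)_\varphi&=\int_\Sigma ah\,U\cdot N+O(\rho\mathcal D^2)\\
&=\frac12\frac d{dt}\int_\Sigma ah^2+\varepsilon\int_\Sigma ah\big(|\bar\nabla|h-\bar\partial^\alpha\zeta\big)+O(\rho\mathcal D^2).
\end{aligned}
$$

The function $h$ has zero mean, and $a-g$ is an $O(\rho)$ multiplier on $H^{1/2}$. Hence the term containing $\varepsilon$ is at least $c\varepsilon|h|_{1/2}^2-CZ^2$.

For the force, (4.9) and then (4.11) give

$$
\begin{aligned}
(\mathcal J\times B_*,U)_\varphi&=-(\mathcal J,\mathbb P(U\times B_*))+O(\rho\mathcal D^2)\\
&=-\kappa\|\mathcal J\|_0^2-(K\mathcal J,\partial_t\bar\partial^\alpha b')+O(\rho\mathcal D^2)\\
&=-\kappa\|\mathcal J\|_0^2-\frac12\frac d{dt}\|K\mathcal J\|_0^2+O(\rho\mathcal D^2).
\end{aligned}
$$

In the last line we used $\|\Lambda K\mathcal J\|_0\lesssim\mathcal D$. Sum over $\alpha$, and recall that $\eta$ has zero mean. ∎

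**Corollary 6.2.** There is an energy $\mathcal F\ge0$ such that

$$\mathcal F\lesssim X_n'^2\lesssim\mathcal F+X_0'^2,\qquad\frac d{dt}\mathcal F+c\mathcal D^2\lesssim\mathcal E+X_0'^2+Z^2.\tag{6.2}$$

**Proof.** Let $\mathcal F=\mathcal E+\mathcal E_b+c_1(W,W)_\varphi$. Choose $c_1$ so small that the term $\|\partial_tb'\|_{n-1}^2$ from (5.2) is absorbed by (4.1). For every $\tau>0$, interpolation gives

$$\|\bar\nabla u'\|_{n-1}+X_{n-1}'\le\tau X_n'+C_\tau(\mathcal E^{1/2}+X_0').$$

Insert this in Propositions 4.1 and 5.1, and add (6.1). Taking first $\tau$ and then $\vartheta$ small proves (6.2). ∎

## 7. Decay estimate and global existence

In this section we are in setting (A). Let $\mathcal S=\sup_{[0,T]}X_s$.

**Lemma 7.1.** If $\int_0^T\rho\,dt\le1$, then on $[0,T]$

$$X_0\lesssim\delta,\qquad X_r\lesssim\mathcal S(1+t)^{-(s-r)/2}\quad(0\le r\le s).$$

**Proof.** Let $v=\mathsf Cu$. Then $\operatorname{div}v=0$, $v_3=0$ on $\Sigma_-$, and $v_3=u\cdot N$ on $\Sigma$. By (3.2), (2.8) and (2.9),

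$$\partial_tv+\nabla q=j\times B_*+f_1,\qquad K^*K\partial_tj+\kappa j=\mathbb P(v\times B_*)+f_2,\tag{7.1}$$

with quadratic errors. Lemma 3.2 and interpolation give

$$\|f_1\|_0+\|f_2\|_0+\|b-Kj\|_0\lesssim X_4^2\lesssim X_0X_8=\rho X_0.$$

Let $\mathcal E_0=\|v\|_0^2+g|\eta|_0^2+\|Kj\|_0^2$, so that $X_0^2\approx\mathcal E_0+\delta^21_{t\le1}$. Testing (7.1) against $v$ and $j$ gives

$$\frac d{dt}\mathcal E_0+c\big(\|j\|_0^2+\varepsilon|\eta|_{1/2}^2\big)\lesssim\rho X_0^2+\delta X_01_{t\le1}.\tag{7.2}$$

Gronwall's inequality yields $X_0\lesssim\delta$. It remains to prove decay for $t\ge1$, where $\zeta=0$.

*Step 1: control of the velocity.* Write $v\times B_*=Y+\nabla\psi$, with $Y=\mathbb P(v\times B_*)$ and $\psi|_{\Sigma_-}=0$. Then

$$B_*\cdot\nabla\psi=-B_*\cdot Y,\qquad B_*\cdot\nabla v_3=\partial_1Y_2-\partial_2Y_1.$$

Integrating from $\Sigma_-$ along $B_*$ gives $\|\psi\|_0+\|\Lambda^{-1}v_3\|_0\lesssim\|Y\|_0$. Since $v_3$ and $(v\times B_*)_h$ determine $v$,

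$$\|\Lambda^{-1}v\|_0\lesssim\|\mathbb P(v\times B_*)\|_0.\tag{7.3}$$

Let $I_1=(Kj,K(v\times B_*))$. By (7.1),

$$\frac d{dt}I_1=\|Y\|_0^2-\kappa(j,Y)+(f_2,v\times B_*)+(K^*Kj,\partial_tv\times B_*).$$

We have $\|\Lambda^2K^*Kj\|_0\lesssim\|j\|_0$. Applying (2.3) to $\Lambda^{-2}q$ gives

$$\|\Lambda^{-2}\partial_tv\|_0\lesssim\|j\|_0+|\eta|_{-1}+\|f_1\|_0.$$

With (7.3), it follows that

$$\frac d{dt}I_1\ge c\|\Lambda^{-1}v\|_0^2-C\big(\|j\|_0^2+\|j\|_0|\eta|_{-1}+\rho\mathcal E_0\big).$$

*Step 2: control of the surface.* Let $\phi$ be harmonic in $\Omega_-$, with $\partial_3\phi=\eta$ on $\Sigma$ and $\partial_3\phi=0$ on $\Sigma_-$. Put $I_2=(\Lambda^{-2}v,\nabla\phi)$. The pressure contributes $-g|\eta|_{-1}^2$ to its derivative. By the normal trace theorem,

$$\|\Lambda^{-1}\nabla\partial_t\phi\|_0\lesssim|\partial_t\eta|_{-3/2}\lesssim\|\Lambda^{-1}v\|_0+\varepsilon|\eta|_0.$$

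Hence

$$\frac d{dt}I_2\le-\frac g2|\eta|_{-1}^2+C\big(\|\Lambda^{-1}v\|_0^2+\|j\|_0^2+\varepsilon|\eta|_0^2+\rho\mathcal E_0\big).$$

*Step 3.* Let $\mathcal L=\mathcal E_0-c_2(I_1-c_3I_2)$, where $c_3$ and then $c_2$ are small. Then $\mathcal L\approx\mathcal E_0$. Using $\|u-v\|_0\lesssim\rho X_0$ and $\|b\|_0\lesssim\|j\|_0+\rho X_0$, we obtain

$$\frac d{dt}\mathcal L+c\big(\|\Lambda^{-1}u\|_0^2+\|b\|_0^2+|\eta|_{-1}^2\big)\lesssim\rho\mathcal L.$$

Interpolation between the horizontal orders $-1$ and $s$ now gives

$$\frac d{dt}\mathcal L+c\,\mathcal S^{-2/s}\mathcal L^{1+1/s}\lesssim\rho\mathcal L.$$

Since $\int\rho\,dt\le1$, this implies $\mathcal L\lesssim\mathcal S^2(1+t)^{-s}$. Interpolating with $X_s\le\mathcal S$ completes the proof. ∎

**Proof of existence in Theorem 1.1.** Suppose that $\mathcal S\le\vartheta$ and $\int_0^T\rho\,dt\le1$. Since $s\ge12$, Lemma 7.1 gives $\rho\lesssim\mathcal S(1+t)^{-2}$.

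Put $\mathcal B=\delta^2+\sup_{[0,T]}\mathcal E$. By (6.2),

$$\frac d{dt}\mathcal F+c(\mathcal F+\mathcal D^2)\lesssim\mathcal B+Z^2.$$

Integrating, we find

$$\mathcal S^2+\sup_k\int_{[k,k+1]\cap[0,T]}\mathcal D^2dt\lesssim\mathcal B.$$

Then (6.1) gives

$$\mathcal B\lesssim\delta^2+\mathcal S\mathcal B\sum_{k\ge0}(1+k)^{-2}.$$

For small $\vartheta$ we conclude that $\mathcal B\lesssim\delta^2$. Hence

$$\mathcal S+\int_0^T\rho\,dt\le C_2\delta,\tag{7.4}$$

where $C_2\ge2$ is independent of $T$ and $\varepsilon$.

Suppose that (7.4) holds up to time $T$. Proposition 3.4 extends the solution to $T+T_\varepsilon$, with $X_s\le C_1C_2\delta$ on the new interval. If $\delta_0$ is small, the two hypotheses above still hold, so (7.4) holds up to $T+T_\varepsilon$. By induction the approximate solution is global. By Lemma 7.1 it satisfies (1.5) uniformly in $\varepsilon$.

Lemma 3.2 bounds the time derivatives uniformly. Along a sequence $\varepsilon\to0$, the solutions therefore converge in $C([0,T];H^{s-1})\cap C^1([0,T];H^{s-3})$ for every $T$. Also $\gamma\to0$, and the pressures converge by (3.4). The limit solves (1.3)–(1.4), and (1.5) follows by weak lower semicontinuity. ∎

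**Remark.** If $B_{*3}=0$, estimate (5.2) holds with $\|W\|_0^2$ added on the right. Then (6.2) holds with $\mathcal F$ in place of $\mathcal E$. Together with (7.2), this gives $X_s\lesssim\delta e^{Ct}$. The construction above thus yields a solution on any prescribed bounded interval when $\delta$ is small enough. Section 8 applies to it unchanged.

## 8. Uniqueness of the solution

Consider two solutions in setting (B). By Lemma 3.2,

$$\frac d{dt}\big(\|u'\|_0^2+\|b'\|_0^2+|\eta'|_0^2\big)\lesssim X_4'^2.$$

Add this to (6.2). The resulting energy is comparable to $X_4'^2$, and its derivative is bounded by $CX_4'^2$. Gronwall's inequality gives

$$X_4'(t)\lesssim e^{C(t-t_0)}X_4'(t_0).\tag{8.1}$$

This is the stability statement of Theorem 1.1.

Now take any classical solution with the same data and locally bounded $H^s$ norm. By interpolation it is continuous in $H^{10}$. If it agrees with our solution at time $t_0$, then $X_{10}+X_{10}^\flat\le\vartheta$ for a short time afterwards. By (8.1), the two solutions agree during that time. Agreement also passes to limits in time, so they coincide on their whole common interval of existence. This completes the proof of Theorem 1.1. ∎

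## Appendix: Compatible data

**Proposition A.1.** Let $(u_0,\eta_0)$ be small in $H^{s+1}$, with $\operatorname{div}^\varphi u_0=0$, $u_{0,3}|_{\Sigma_-}=0$ and $\int\eta_0=0$. There is a field $b_0$ with $\|b_0\|_s\lesssim\|u_0\|_{s+1}+|\eta_0|_{s+1}$ such that $(u_0,b_0,\eta_0)$ is compatible.

**Proof.** Take as unknowns the initial derivatives $\beta_k=\partial_t^k\beta(0)\in\mathcal V\cap H^{s-2k}$, $k<m$. Equations (1.3) and (3.4) determine $u_k,\eta_k\in H^{s+1-2k}$, $k\le m$, as smooth functions of these unknowns and of $(u_0,\eta_0)$.

For a large number $\tau$, write $f^{[k]}=(\tau-\partial_t)^kf(0)$. Let $\Pi_0$ be the orthogonal projection in $L^2(\Omega)$ onto $\{\nabla\psi:\psi|_{\Sigma_+}=0\}$, and let $\mathcal V_0=\mathcal V\cap\ker\Pi_0$. For $k<m$ and $Y\in\mathcal V_0$, we impose

$$\Pi_0(\mathsf G\beta)^{[k]}=0,\qquad\tau\big((\mathsf G\beta)^{[k]},Y\big)-\big(F^{[k]},\operatorname{curl}Y\big)=\big((\mathsf G\beta)^{[k+1]},Y\big),\tag{A.1}$$

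where the right side is replaced by zero when $k=m-1$.

A solution of (A.1) gives compatible data. The first equation yields the constraints on $b_0$ and, with $\beta_k\in\mathcal V$, the continuity of $\partial_t^kb$ across $\Sigma$. It also extends the second equation to all $Y\in\mathcal V$. For $k<m-1$, the second equation is then equivalent to the differentiated form of (2.6), so the $\beta_k$ are the derivatives computed from (2.7). For every $k<m$, it gives $\partial_t^kE_h=0$ on $\Sigma_-$.

To solve (A.1), use the norms $\|f\|_{r,\tau}=\|f\|_r+\tau^{r/2}\|f\|_0$. Let $y\in\mathcal V_0$ solve

$$\tau(y,Y)+\kappa(\operatorname{curl}y,\operatorname{curl}Y)=(f,Y)+(f_1,\operatorname{curl}Y),\qquad Y\in\mathcal V_0.$$

Testing against $y$, using (2.1)–(2.2) and interpolating, we get

$$\|y\|_{r,\tau}\lesssim\|f\|_{r-2,\tau}+\|f_1\|_{r-1,\tau}\qquad(r\ge2),$$

uniformly in $\tau\ge1$. With this solution operator, (A.1) becomes a smooth fixed point equation for $(\beta^{[k]})_{k<m}$.

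Its linearization at zero has two parts. The first couples $\beta^{[k]}$ to $\beta^{[k+1]}$; it is nilpotent and bounded uniformly in $\tau$. The second comes from $f_1=u^{[k]}\times B_*$. With $u_0=\eta_0=0$, the linearized fluid equations give

$$\|u_k\|_r\lesssim\sum_{i<k}\|\beta_i\|_{r+2(k-i)-1}\qquad(r\ge1).$$

Consequently,

$$\|u^{[k]}\|_{s-1-2k,\tau}\lesssim\tau^{-1/2}\sum_{i<k}\|\beta^{[i]}\|_{s-2i,\tau}.$$

For a fixed large $\tau$, the identity minus the linearization is therefore invertible. The implicit function theorem gives the $\beta_k$, and we take $b_0=\mathsf A^{-1}\beta_0$. ∎
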